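\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The differential equation of the face-centred cubic lattice Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order, the monodromy at the origin and the Galois group of the minimal differential equation of the Green function of the face-centred cubic lattice in any dimension $d\geq3$. The order is $d+\lfloor(d-3)^2/4\rfloor$, as conjectured by Hassani, Koutschan, Maillard and Zenine.
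\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Green function} of a lattice is the generating series of the probabilities that the nearest-neighbour random walk is back at its starting point after $n$ steps. It is a period of a Laurent polynomial, and therefore satisfies a linear differential equation with polynomial coefficients. For the simple cubic, body-centred cubic and diamond lattices, such equations are available in every dimension, because the series is either hypergeometric or an integral transform of a power of a Bessel function (cf.~\cite{Gut10,BS}).

The face-centred cubic lattice of dimension $d$, whose steps are the vectors $\pm e_i\pm e_j$ with $i<j$, has been studied one dimension at a time. Its Green function is
\begin{equation}
P_d(z)=\frac1{\pi^d}\int_{[0,\pi]^d}\frac{\rd k_1\cdots\rd k_d}{1-z\binom d2^{-1}\sum_{i<j}\cos k_i\cos k_j}.
\end{equation}
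The case $d=3$ is classical (cf.~Joyce \cite{Joy}). An equation was found for $d=4$ by Guttmann \cite{Gut09} and for $d=5$ by Broadhurst \cite{Bro}. Koutschan \cite{Kou} proved both by creative telescoping and also treated $d=6$. Starting from long series expansions, Zenine, Hassani and Maillard \cite{ZHM} reached $d=7$, and Hassani, Koutschan, Maillard and Zenine \cite{HKMZ} reached $d=12$. The orders found for $d=3,\dots,12$ are
\[
3,\ 4,\ 6,\ 8,\ 11,\ 14,\ 18,\ 22,\ 27,\ 32.
\]
They support the conjecture, stated in \cite{HKMZ}, that the minimal order is always
\begin{equation}\label{eq:q}
q_d=\frac{d^2}4-\frac d2+\frac{17}8-\frac{(-1)^d}8=d+\Bigl\lfloor\frac{(d-3)^2}4\Bigr\rfloor.
\end{equation}
In the cases computed there, the Galois group is symplectic for $d$ even and orthogonal for $d$ odd. To our knowledge, neither inequality between the minimal order and $q_d$ has been established for general $d$.

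We prove the conjecture for all $d\geq3$ (Theorem \ref{th:main}). The formula is explained by the monodromy at $z=0$, which is unipotent with Jordan blocks of sizes $d,d-4,d-6,\dots$. We also show that the Galois group is the full symplectic or orthogonal group.

The proof takes place after Laplace transformation. There, a Gaussian integral (the Hubbard--Stratonovich transformation of statistical mechanics) decouples the $d$ variables, and leaves us with the $d$th symmetric power of a connection of rank three on the affine line. Our treatment of this symmetric power by explicit rapid decay cycles is close to that of Bessel moments by Fres\'an, Sabbah and Yu \cite{FSY}.

Section \ref{sec:GM} collects the properties of the Gauss--Manin system that we need, and expresses the minimal order in terms of the monodromy of exponential periods. This monodromy is computed in Section \ref{sec:conj}.

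\section{The Gauss--Manin system of the face-centred cubic polynomial}\label{sec:GM}

We fix $d\geq3$. For $x\in(\CC^*)^d$ we set $c_i=(x_i+x_i^{-1})/2$ and
\[
S=\sum_ic_i,\qquad f=S^2-\sum_ic_i^2=2\sum_{i<j}c_ic_j,\qquad\omega=\frac{\rd x_1}{x_1}\wedge\dots\wedge\frac{\rd x_d}{x_d}.
\]
Let $M\subset\ZZ^d$ be the lattice of vectors with even sum. We regard $f$ as a function on the torus $U=\operatorname{Spec}\CC[M]=(\CC^*)^d/\{\pm1\}$. Let $a_n\geq0$ be the constant term of $f^n$, and put
\[
G(t)=\sum_{n\geq0}a_nt^{-n-1},\qquad E(\tau)=\sum_{n\geq0}a_n\frac{\tau^n}{n!}.
\]
With $t_o=d(d-1)$ we have $P_d(t_o/t)=tG(t)$. It is thus enough to study an operator $L\in\CC[t]\langle\partial_t\rangle$ of minimal order which annihilates $G$.

\begin{enumerate}
\item
The Newton polytope $\Delta$ of $f$ is defined by the inequalities $\pm m_i\leq1$ and $\frac12\sum_i\pm m_i\leq1$. These linear forms are integral on $M$, so $\Delta$ is reflexive. The associated toric variety $\PP_\Delta$ has canonical Gorenstein singularities, and $t-f$ is a section of its anticanonical bundle (cf.~\cite{Bat}). Let $\PP\to\PP_\Delta$ be a projective toric resolution which is an isomorphism over the smooth locus, and let $H_t\subset\PP$ be the divisor of the pull-back of this section.

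\begin{lemma}\label{lem:toric}
If $t\neq1-d$, the hypersurface $H_t$ is smooth along $\PP\smallsetminus U$. If $H_t$ is smooth, the residue $\eta$ of $\omega/(t-f)$ is a basis of $H^0(H_t,\Omega^{d-1})$.
\end{lemma}

\begin{proof}
Up to permutations and inversions of the variables and to a constant factor, the restriction of $f$ to a proper face of $\Delta$ is one of
\[
\sum_{i<j\leq k}x_ix_j,\qquad x_1(x_2+\dots+x_k),\qquad x_1(c_2+\dots+c_d)\qquad(2\leq k\leq d).
\]
The first two have no critical point on the torus, so $H_t$ is transverse to the orbits lying over the corresponding faces.

The third one comes from a facet, whose orbit has the local equation $u=x_1^{-1}=0$. If $S',f'$ denote the analogues of $S,f$ in the variables $x_2,\dots,x_d$, then $H_t$ has the equation
\[
(1+u^2)S'+u(f'-t)=0.
\]
At a singular point with $u=0$ we must have $S'=0$, $c_2,\dots,c_d=\pm1$ and $t=f'$. Hence $t=1-d$.

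Since $\PP_\Delta$ has canonical singularities, $\omega/(t-f)$ is a basis of $H^0(\PP,\Omega^d(H_t))$. The second assertion follows from the residue sequence, because $H^0(\PP,\Omega^d)=H^1(\PP,\Omega^d)=0$.
\end{proof}

\item
On a Zariski dense open subset of the $t$-line, the spaces $W_{d-1}H^{d-1}(f^{-1}(t))$ form a polarizable variation of Hodge structure of weight $d-1$, with regular singularities. By Lemma \ref{lem:toric}, its Hodge bundle $F^{d-1}$ is the line spanned by $\eta$. By \cite[Prop.~1.13]{Del}, it is a direct sum of complex variations whose underlying local systems are irreducible. Exactly one summand, say $\cH$, contains $\eta$, and $\cH$ is then generated by the derivatives of $\eta$. The same argument applies on any finite \'etale covering of the base. Therefore \emph{the monodromy representation of $\cH$ is irreducible on every subgroup of finite index.}

The class of $\omega/(t-f)$ in $H^d(U\smallsetminus f^{-1}(t))$ comes from $H^d(\PP\smallsetminus H_t)$, so this class and its derivatives lie in $W_{d+1}$. The kernel of the residue map comes from $H^d(U)$, which has weight $2d>d+1$. The differential module generated by $\omega/(t-f)$ is thus isomorphic to $\cH$. Integration over the compact torus defines a nonzero morphism from it onto the module generated by $G$, and this is an isomorphism by irreducibility. Hence \emph{$L$ is the minimal operator of $\eta$. In particular, it is irreducible and has regular singularities.}

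\item
We call \emph{exponential period} a function $\lambda(1)$, where $\lambda$ is a linear map from $\CC[M]$ to the holomorphic germs at some point $\tau\neq0$ such that, for all $a\in\CC[M]$ and all $i$,
\begin{equation}\label{eq:lambda}
\lambda(x_i\partial_{x_i}a)+\tau\lambda(a\,x_i\partial_{x_i}f)=0,\qquad\partial_\tau\lambda(a)=\lambda(fa).
\end{equation}
These maps $\lambda$ are the solutions of the Laplace transform ($t\mapsto\partial_\tau$, $\partial_t\mapsto-\tau$) of the Gauss--Manin system
\[
\Omega^d(U)[\partial_t]\big/(\rd-\partial_t\,\rd f)\,\Omega^{d-1}(U)[\partial_t].
\]
This system is regular holonomic, so its Laplace transform is smooth on $\CC^*$ and regular at $\tau=0$ (cf.~\cite[\S V.2]{Sab}). We denote by $W$ the space of exponential periods, regarded as functions of $\log\tau$, and by $T$ the monodromy around $\tau=0$.

The generic fibre of the Gauss--Manin system is $H^{d-1}(f^{-1}(t))$, and the class of $\omega$ corresponds to $\pm\eta$. After multiplying $L$ by a polynomial, we may therefore assume that $L[\omega]=0$. Its Laplace transform $\widehat L$ then annihilates $W$.

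Integration over the compact torus shows that $E\in W$. Consequently $W$ contains the solution space $W_E$ of the minimal operator of $E$. Another element of $W$ is
\[
\Lambda(\tau)=\int_{\RR_{>0}^d}e^{\tau f}\omega\qquad(\re\tau<0).
\]
On $\RR_{>0}^d$, the function $\log f$ differs by a bounded amount from the support function of $\Delta$ evaluated at $\log x$. Hence $\Lambda(\tau)/\lvert\log|\tau|\rvert^d$ has a positive limit as $\tau\to0^-$. The expansion of $\Lambda$ at $\tau=0$ thus contains the term $(\log\tau)^d$, and
\begin{equation}\label{eq:Lambda}
(T-1)^d\Lambda\neq0.
\end{equation}

\item
Let $\cN_\tau$ be the space of finite sums of terms $\varphi(\tau)\tau^\alpha(\log\tau)^j$, with $\varphi\in\CC(\!(\tau)\!)$, $\alpha\in\CC$ and $j\geq0$. Let $\cN_t$ be the analogous space in the variable $1/t$. Both carry a monodromy operator $T$. We define $B:\cN_t\to\cN_\tau$ termwise by
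\[
B\bigl(\partial_\alpha^j\,t^{-\alpha-1}\bigr)=\partial_\alpha^j\bigl(\tau^\alpha/\Gamma(\alpha+1)\bigr).
\]
This map is surjective with kernel $\CC[t]$. It commutes with $T$, satisfies $BQ=\widehat QB$ for $Q\in\CC[t]\langle\partial_t\rangle$, and sends $G$ to $E$. Let $\cV$ be the kernel of $L$ in $\cN_t$. By regularity, $\dim\cV$ is the order of $L$.

\begin{lemma}\label{lem:laplace}
The map $B$ is injective on $\cV$, and
\[
B\cV=(T-1)W=(T-1)W_E.
\]
\end{lemma}

\begin{proof}
On $\cN_t$, the map $T-1$ is surjective with kernel $\CC(\!(1/t)\!)$. So $A(B\varphi)=(T-1)\varphi$ defines a surjection $A:\cN_\tau\to\cN_t$ with kernel $\CC[\![\tau]\!]$. It satisfies $BA=T-1$ and $A\widehat Q=QA$. Since $\widehat LW=0$, we have $AW\subset\cV$, hence $(T-1)W\subset B\cV$.

In particular, $B\cV$ contains the series $(T-1)\Lambda$, which involves logarithms, so $L$ has order $>1$. Being irreducible, it has no nonzero polynomial solution, and $B$ is injective on $\cV$.

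It remains to show that $B\cV\subset(T-1)W_E$. If $\widehat QE=0$, then $QG$ is a polynomial. By irreducibility $QG=0$, and hence $Q\cV=0$. Set $D=\CC[\tau]\langle\partial_\tau\rangle$. Each $\varphi\in\cV$ thus defines a $D$-linear map
\[
DE\longrightarrow\cN_\tau/\CC[\![\tau]\!],\qquad E\longmapsto A^{-1}\varphi.
\]
As $\CC[\![\tau]\!]$ is the linear dual of $D/\tau D$, the space $\operatorname{Ext}^1_D(DE,\CC[\![\tau]\!])$ is dual to the kernel of $\tau$ on $DE$, which is zero. The map therefore lifts to $\cN_\tau$. The image $y$ of $E$ under the lift is a formal solution of the minimal operator of $E$, so $y\in W_E$ by regularity. We have $B\varphi=BAy=(T-1)y$.
\end{proof}
\end{enumerate}

\section{On a conjecture of Hassani--Koutschan--Maillard--Zenine}\label{sec:conj}

By Lemma \ref{lem:laplace}, we can bound the order of $L$ from above by describing $W_E$, and from below by exhibiting elements of $W$. The same integrals in one variable serve both purposes.

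\subsection{Reduction to a connection of rank three}

Let $\rho=\sqrt\tau$ and let $v$ be a new variable. Our starting point is the identity
\begin{equation}\label{eq:HS}
\Psi:=\tau f-(v-\rho S)^2=-v^2+\sum_i(2vw_i-w_i^2),\qquad w_i=\rho c_i.
\end{equation}
For $\tau>0$, we define entire functions $X,Y,Z$ of $v$ by
\[
X=i\int_{-\rho}^{\rho}\frac{e^{2vw-w^2}\,\rd w}{\sqrt{\tau-w^2}},\qquad Y\pm Z=2\int_\rho^\infty\frac{e^{\pm2vw-w^2}\,\rd w}{\sqrt{w^2-\tau}},
\]
and we set
\[
K=Y-Z,\qquad\ell=Z-X,\qquad\ell'=Z+X.
\]
With $w=(\xi+\tau/\xi)/2$, all these functions are integrals of $e^{2vw-w^2}\rd\xi/\xi$. The path is a positive loop around $0$ for $2X$, and it goes from $0$ to $\pm\infty$ for $Y\pm Z$. For $\ell$, resp.\ $\ell'$, it goes from $-\infty$ to $+\infty$ passing above, resp.\ below, the origin. Integration by parts and the substitution $\xi=\rho x$ show that they are annihilated by
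\begin{equation}\label{eq:ode}
\partial_v^3-2v\partial_v^2-(4\tau+2)\partial_v+8\tau v\quad\text{and}\quad4\tau\partial_\tau-2v\partial_v+\partial_v^2.
\end{equation}
Their growth as $v\to\pm\infty$ shows that $X,Y,Z$ are linearly independent. They form a basis of solutions of the integrable connection of rank three defined by \eqref{eq:ode}.

The substitution $v\mapsto-v$ and the monodromy around $\tau=0$ act respectively by
\[
\iota:(X,Y,Z)\mapsto(X,Y,-Z),\qquad g:(X,Y,Z)\mapsto(X,Y-2X,Z).
\]
Indeed, the paths for $\ell$ and $\ell'$ do not depend on $\tau$. The path for $Y+Z$ leaves the origin in the direction of $\tau$, and thus acquires a negative loop.

The exponential factors of \eqref{eq:ode} at $v=\infty$ are $v^2$ and $\pm2\rho v$. By the Hukuhara--Turrittin theorem with parameters (cf.~\cite[\S II.5]{Sab}), near any direction $\theta=\arg v$ and any $\tau\neq0$ there is a basis $\varphi_0,\varphi_+,\varphi_-$ of $\langle X,Y,Z\rangle$ having uniform asymptotic expansions with these factors. The integral representations give
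\[
X=O(e^{C|v|}),\qquad K=O(e^{C|v|})\ \ (\re v\geq0),\qquad\ell=O(|e^{v^2}|)\ \ (0<\theta<\pi),
\]
the last estimate being obtained by moving the path to the line $\im w=\im v$.

Consider the sectors $\Sigma_j=\{|\theta-j\pi/2|<\pi/4\}$ for $j\in\ZZ/4\ZZ$. The estimates above and their images under $\iota$ show that
\begin{equation}\label{eq:stokes}
\begin{aligned}
\langle\varphi_+,\varphi_-\rangle&=\langle X,K\rangle\ \text{ on }\overline\Sigma_0,&\qquad\langle\varphi_0\rangle&=\langle\ell\rangle\ \text{ on }\overline\Sigma_1,\\
\langle\varphi_+,\varphi_-\rangle&=\langle X,\iota K\rangle\ \text{ on }\overline\Sigma_2,&\langle\varphi_0\rangle&=\langle\ell'\rangle\ \text{ on }\overline\Sigma_3.
\end{aligned}
\end{equation}

Let $V_n$ be the space of forms of degree $n$ in the indeterminates $X,Y,Z$, with $V_n=0$ for $n<0$, and let $V_n^+$ be its $\iota$-invariant part. The $e^{-v^2}p$ with $p\in V_d$ are the solutions of the $d$th symmetric power of \eqref{eq:ode} twisted by $e^{-v^2}$. The monomial $e^{-v^2}\varphi_0^k\varphi_+^a\varphi_-^b$ has exponential factor
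\[
(k-1)v^2+2(a-b)\rho v.
\]
By \eqref{eq:stokes}, the $p$ for which the decay is Gaussian in $\Sigma_0$, resp.\ $\Sigma_1$, form the space
\[
A_0=\CC[X,K]_d,\qquad\text{resp.}\quad A_1=\ell^2V_{d-2}.
\]
The remaining rapidly decaying monomials have $k=1$. Let $\theta\in\Sigma_j$, with $j=0$ or $1$, and assume $\re(\rho e^{i\theta})\neq0$. The elements of $V_d$ with rapid decay in the direction $\theta$ are then the
\begin{equation}\label{eq:rapid}
p+\ell h,\qquad p\in A_j,\quad h\in\CC[X,K]_{d-1}\ \text{ divisible by }\varphi^{\lfloor(d+1)/2\rfloor}.
\end{equation}
Here $\varphi\in\langle X,K\rangle$ is the one of $\varphi_\pm$ that decays, taken modulo $\ell$ if $j=1$.

By a \emph{cycle} we mean a finite family $(\theta_k,p_k)$, where $\theta_k\in\Sigma_0\cup\Sigma_1$, each $p_k\in V_d$ has rapid decay in the direction $\theta_k$, and $\sum_kp_k\in V_d^+$. Its \emph{integral} is the function of $\tau$
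\[
\sum_k\int_0^{\infty e^{i\theta_k}}p_k\,e^{-v^2}\rd v.
\]
The pairs $(\theta,p)$ and $(\theta\pm\pi,-\iota p)$ have the same integral. Adjoining the pairs $(\theta_k+\pi,-\iota p_k)$ to a cycle gives a family whose coefficients add up to zero, that is, a rapid decay cycle in the sense of \cite{BE}. Conversely, any rapid decay homology class is represented by rays in generic directions. Folding those that lie in $\Sigma_2\cup\Sigma_3$ gives a cycle with the same integral.

\begin{lemma}\label{lem:cycles}
The integral of any cycle belongs to $W$. Any element of $W_E$ is the integral of a cycle.
\end{lemma}

\begin{proof}
For $a\in\CC[x,x^{-1}]$, let $\bar a$ be its average under permutations and inversions of the variables. It is a symmetric polynomial in the $c_i$. A monomial $p\in V_d$ corresponds to a product of combinations of paths in the variables $\xi_i=\rho x_i$, and we let $\Phi(a,p)$ be the integral of $\bar ae^\Psi\omega$ over this product. By \eqref{eq:HS}, it is computed by letting $c_i$ act as $\partial_v/2\rho$ on the $i$th factor of $p$ and multiplying by $e^{-v^2}$. It thus extends linearly to $V_d$, and decays rapidly whenever $p$ does.

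Define $\lambda(a)$ by integrating $\Phi(a,\cdot)$ over a rapid decay cycle. We have
\begin{align*}
(x_i\partial_{x_i}a+\tau a\,x_i\partial_{x_i}f)e^\Psi&=x_i\partial_{x_i}(ae^\Psi)+\partial_v\bigl(\rho\,(x_i\partial_{x_i}S)\,ae^\Psi\bigr),\\
fae^\Psi&=\partial_\tau(ae^\Psi)+\partial_v\bigl(Sae^\Psi/2\rho\bigr).
\end{align*}
We average these identities and integrate them. The boundary terms at $v=0$ cancel, because the coefficients of the rays add up to zero. This gives \eqref{eq:lambda}, hence the first assertion.

Let $N$ be the first de Rham cohomology, with respect to $v$, of the twisted symmetric power. It is a finite-dimensional differential module defined over $\QQ(\tau)$. The integrals of cycles are the periods of one class $\epsilon\in N$. By \eqref{eq:HS},
\begin{equation}\label{eq:E}
\int_0^\infty X^de^{-v^2}\rd v=(\pi i)^d\frac{\sqrt\pi}2\,E(\tau).
\end{equation}
Any operator annihilating $\epsilon$ thus annihilates $E$, and hence $W_E$. So each element of $W_E$ is the value on $\epsilon$ of a solution of $N$.

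Choose a transcendental base point $\tau_o>0$. The fibre of $N$ at $\tau_o$ is then the de Rham cohomology of the specialized connection. By \cite{BE}, integration is a perfect pairing between this space and rapid decay homology. A cycle at $\tau_o$ is still a cycle for $\tau$ near $\tau_o$, and its periods form a solution of $N$. These solutions realize all initial values at $\tau_o$, so they exhaust the solutions of $N$.
\end{proof}

\subsection{The conjecture, first part: the upper bound}

For $(p,r)\in A_0\oplus A_1$, we set
\[
I(p,r)=\int_0^\infty p\,e^{-v^2}\rd v+\int_0^{i\infty}r\,e^{-v^2}\rd v.
\]
These integrals converge for every value of $\log\tau$, and $T\circ I=I\circ g$. The integral of a term $\ell h$ of \eqref{eq:rapid} converges only in a sector of the $\tau$-plane. Its variation, however, is of the form $I(p,r)$.

\begin{lemma}\label{lem:var}
Let $\theta\in\Sigma_0\cup\Sigma_1$ and $h$ be as in \eqref{eq:rapid}, and let $F$ be the integral of $\ell h\,e^{-v^2}$ along the ray of direction $\theta$. Then
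\[
(T-1)F=I\bigl(-2X\,gh,\ \ell\,(\iota gh-h)\bigr).
\]
\end{lemma}

\begin{proof}
Write $h=h(X,K)$. We have $\iota gK=K+2\ell$, so $\ell(\iota gh-h)$ does belong to $A_1$.

Let $\arg\tau$ increase by $2\pi$, and turn the ray clockwise by $\pi$ so that $\arg(\rho v)$ stays constant. The ordering of the factors $\pm2\rho v$ does not change. The line spanned by the decaying one of $\varphi_\pm$, taken modulo $\varphi_0$ in $\Sigma_1$ and $\Sigma_3$, is therefore locally constant along the way. Hence rapid decay is preserved inside each sector. It is also preserved across the common boundary of two sectors, provided the coefficient is $\varphi_0$ times a form in $\varphi_+,\varphi_-$ there. We arrange this by means of \eqref{eq:stokes}.

No change is needed in passing from $\Sigma_1$ to $\Sigma_0$. While the ray is in $\Sigma_0$, we write
\[
\ell h=\ell'h-2Xh.
\]
We leave $-2Xh\in A_0$ on the positive real axis and enter $\Sigma_3$ with $\ell'h$. At the end of the loop, all coefficients are transformed by $g$.

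If $\theta\in\Sigma_1$, the ray stops in $\Sigma_3$ with coefficient $\ell'\,gh$. Since $-\iota\ell'=\ell$, folding gives the pair $(\theta,\ell\,\iota gh)$, and the formula follows.

If $\theta\in\Sigma_0$, the ray has to enter $\Sigma_2$. We first replace $\ell'h(X,K)$ with $\ell'h(X,K+2\ell')$, noting that $K+2\ell'=\iota K+2X$. We leave the difference, which is divisible by $\ell'^2$, on the negative imaginary axis. Now $\iota g(K+2\ell')=K$. After applying $g$ and folding, the moving ray gives back $F$, and the difference gives $I(0,\ell(\iota gh-h))$.
\end{proof}

Put $e=Z\bigl((Y+Z)^{d-1}-(Y-Z)^{d-1}\bigr)$, and define the $g$-stable spaces
\begin{align*}
C&=\{(p,r)\in A_0\oplus A_1\mid p+r\in V_d^+\ \text{ and }\ p+r\in\CC e+XV_{d-1}\},\\
C'&=\{(0,r)\mid r\in X(Z^2-X^2)^2V_{d-5}^+\}.
\end{align*}

\begin{proposition}\label{prop:upper}
We have $B\cV\subset I(C)$. The projection $(p,r)\mapsto p$ sends $C$ into $X\CC[X,K]_{d-1}$ and has kernel $C'$. In particular, $\dim\cV\leq\dim C\leq q_d$.
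\end{proposition}

\begin{proof}
By Lemmas \ref{lem:laplace} and \ref{lem:cycles}, any element of $B\cV$ is the image under $T-1$ of the integral of a cycle. Decompose the coefficients of this cycle as in \eqref{eq:rapid} and add up the terms of each kind. We obtain $p\in A_0$, $r\in A_1$ and $h\in\CC[X,K]_{d-1}$ such that $s=p+r+\ell h$ lies in $V_d^+$. By Lemma \ref{lem:var}, the variation of the integral is $I(p',r')$, with
\[
p'=(g-1)p-2X\,gh,\qquad r'=(g-1)r+\ell(\iota gh-h).
\]
Since $g\ell=\ell$ and $\iota\ell'=-\ell$, we have
\[
p'+r'=(g-1)s-\ell'gh-\iota(\ell'gh),
\]
which is $\iota$-invariant. Modulo $X$, the map $g$ is the identity and $h\equiv\kappa K^{d-1}$ for some $\kappa\in\CC$, so $p'+r'\equiv\kappa e$. Hence $(p',r')\in C$.

Now let $(p,r)$ be any element of $C$. The monomial $Y^{d-1}Z$ occurs neither in $p+r$, which is even in $Z$, nor in $r$, which is divisible by $(Z-X)^2$. So it does not occur in $p$, and this means that $X$ divides $p$.

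If $p=0$, then $r$ is $\iota$-invariant and divisible by $\ell^2$, hence by $(Z^2-X^2)^2$. Modulo $X$, it is then divisible by $Z^4$, whereas the coefficient of $Y^{d-2}Z^2$ in $e$ is $2(d-1)\neq0$. So $X$ divides $r$, and $(0,r)\in C'$. The inclusion $C'\subset C$ is clear.

Lastly, $\dim C'=(d-4)+(d-6)+\cdots=\lfloor(d-3)^2/4\rfloor$, where only the positive terms are kept, and $\dim C\leq d+\dim C'$.
\end{proof}

\subsection{The conjecture, second part: the lower bound}

For $j\geq0$ with $2j\leq d-5$, we put
\[
r_j=(Z^2-X^2)^2Z^{2j}X^{d-4-2j}.
\]
The pairs $(0,r_j)$ form a basis of the $g$-invariant part of $C'$.

\begin{lemma}\label{lem:indep}
The function $I(X^d,0)$ and the functions $I(0,r_j)$ are linearly independent.
\end{lemma}

\begin{proof}
We let $\tau\to+\infty$. Consider the measure $\mu=\rho\,e^{-a^2}|a^2-\tau|^{-1/2}\rd a$ on $\RR$, which converges in total variation to $e^{-a^2}\rd a$. For $u\geq0$, we have
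\begin{align*}
\rho X(iu)&=i\int_{-\rho}^\rho e^{2iua}\,\rd\mu=i\sqrt\pi\,e^{-u^2}+o(1),\\
\rho e^\tau Z(iu)&=2ie^\tau\int_\rho^\infty\sin(2ua)\,\rd\mu=i\sqrt\pi\sin(2\rho u)+o(1).
\end{align*}
The second line follows from the substitution $a=\rho+b/2\rho$. The error terms tend to zero for each fixed $u$, and both expressions are bounded uniformly in $u\geq0$ and $\tau\geq1$. Moving the path for $\ell$ to the line $w=a+iu$, on which $|w^2-\tau|\geq|a^2-\tau|$, we also get
\[
|\rho\,\ell(iu)|\leq\mu(\RR)\,e^{-u^2}.
\]
As $\ell^2$ divides $r_j$, the function $\tau^{d/2}e^{2j\tau}r_j(iu)e^{u^2}$ is bounded by a fixed multiple of $e^{-u^2}$. By dominated convergence,
\[
\tau^{d/2}e^{2j\tau}I(0,r_j)=i(i\sqrt\pi)^d\int_0^\infty e^{-(d-2j-1)u^2}\sin^{2j}(2\rho u)\,\rd u+o(1).
\]
The mean value of $\sin^{2j}$ is positive, so the right-hand side has a nonzero limit by the Riemann--Lebesgue lemma.

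The functions $I(0,r_j)$ thus tend to zero at pairwise distinct rates. On the other hand, $I(X^d,0)$ is a nonzero multiple of $E$ by \eqref{eq:E}, and $E(\tau)\geq1$ for $\tau>0$.
\end{proof}

We can now conclude.

\begin{theorem}\label{th:main}
For any $d\geq3$, the minimal differential operator of $P_d$ over $\CC(z)$ has the following properties.
\begin{enumerate}
\item It is irreducible of order $q_d=d+\lfloor(d-3)^2/4\rfloor$.
\item Its monodromy at $z=0$ is unipotent. There is one Jordan block of size $d$, and one of size $d-k$ for each even $k$ with $4\leq k<d$.
\item Its differential Galois group is $\mathrm{Sp}(q_d,\CC)$ if $d$ is even, and $\mathrm O(q_d,\CC)$ if $d$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
We work with $L$, which is irreducible by Section \ref{sec:GM}(2).

(1) We first show that $B\cV=I(C)$. Each $r\in(Z^2-X^2)^2V_{d-4}^+$ defines a cycle consisting of a single ray in $\Sigma_1$, so $I(0,r)\in W$ by Lemma \ref{lem:cycles}. Since $(g-1)V_{d-4}^+=XV_{d-5}^+$, Lemma \ref{lem:laplace} gives $I(C')\subset B\cV$.

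By Lemma \ref{lem:laplace} and Proposition \ref{prop:upper}, we can write $(T-1)\Lambda=I(\gamma)$ with $\gamma=(p,r)\in C$. By \eqref{eq:Lambda}, $(g-1)^{d-1}\gamma\neq0$. Elements of $A_1$ have degree at most $d-2$ in $Y$, so $(g-1)^{d-1}r=0$, and therefore $(g-1)^{d-1}p\neq0$. It follows that $p$ generates the $d$-dimensional space $X\CC[X,K]_{d-1}$ under $g$. We obtain
\begin{equation}\label{eq:split}
C=\CC[g]\gamma\oplus C',\qquad\dim\CC[g]\gamma=d.
\end{equation}
As $B\cV$ is $T$-stable and contains $I(\gamma)$, it is equal to $I(C)$.

The kernel of $I$ on $C$ is stable under the unipotent map $g$. If it were nonzero, it would contain a nonzero $g$-invariant vector. By \eqref{eq:split}, the invariant vectors are spanned by $(X^d,0)$ and the $(0,r_j)$, so this would contradict Lemma \ref{lem:indep}. Hence $(\cV,T)\simeq(C,g)$, and $\dim\cV=q_d$.

(2) The space $C'$ is the direct sum of the subspaces
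\[
X(Z^2-X^2)^2Z^{2j}\,\CC[X,Y]_{d-5-2j},\qquad0\leq2j\leq d-5.
\]
On the $j$th one, $g$ has a single Jordan block, of size $d-4-2j$. We conclude with \eqref{eq:split}.

(3) By Schmid's theorem \cite{Sch}, the monodromy at $t=\infty$ of $W_{d-1}H^{d-1}(f^{-1}(t))$ has at most $\operatorname{rk}F^{d-1}=1$ Jordan block of size $d$. By (2), both $\cH$ and its complex conjugate contain such a block. Being irreducible, they coincide. The polarization therefore restricts to a nondegenerate $(-1)^{d-1}$-symmetric form on $\cH$. The Galois group $\mathcal G$ is the Zariski closure of the monodromy group, so it preserves this form. Its identity component acts irreducibly by Section \ref{sec:GM}(2), and is thus semisimple.

Let us exhibit a pseudo-reflection in $\mathcal G$. At a critical point of $f$, each $c_i$ is equal to $\pm1$ or to $S$. Let $k$ be the number of indices with $c_i\neq\pm1$, and let $j\in\ZZ$ be the sum of the other $c_i$. Then
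\[
(1-k)S=j,\qquad f=(1-k)S^2-(d-k).
\]
So $f\leq0$ if $k\geq1$, and $f=j^2-d$ if $k=0$. The only critical point in $U$ with value $t_o$ is therefore the unit element, and it is nondegenerate. By Lemma \ref{lem:toric} and the Picard--Lefschetz formula, the monodromy of $\cH$ around $t_o$ is the identity or a pseudo-reflection.

If it were the identity, $G$ would be meromorphic at $t_o$. But $G(t)$ stays bounded as $t\to t_o^+$, since $1/(t_o-f)$ is integrable on the compact torus for $d\geq3$. So $G$ would be holomorphic at $t_o$. This contradicts Pringsheim's theorem, because $a_n\geq0$ and $\limsup a_n^{1/n}=t_o$.

By \cite[Th.~1.4]{Katz}, an irreducible semisimple Lie subalgebra of $\mathfrak{gl}_n(\CC)$ which is normalized by a pseudo-reflection is one of $\mathfrak{sl}_n$, $\mathfrak{so}_n$, $\mathfrak{sp}_n$. Hence $\mathcal G=\mathrm{Sp}(q_d,\CC)$ for $d$ even. For $d$ odd, $\mathcal G$ contains $\mathrm{SO}(q_d,\CC)$ and a reflection, so it is $\mathrm O(q_d,\CC)$.
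\end{proof}

\begin{remark}
By Theorem \ref{th:main}(2), the monodromy at $z=0$ is maximally unipotent only for $d\leq4$. The failure of this property, noticed by Broadhurst \cite{Bro} for $d=5$, thus persists in all higher dimensions.
\end{remark}

\end{document}
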